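\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The real Hessian along weak geodesics]{An elementary bound on the real Hessian along weak geodesics in the space of K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\omega)$ be a compact K\"ahler manifold. Berman proved that, if
$[\omega]$ is integral, the potentials along a weak geodesic are $C^{1,1}$ on
$X$, with real Hessians controlled by those of the end points. We give a short
proof which uses only Taylor's formula and the basic properties of
plurisubharmonic functions, and which applies to every K\"ahler class. The idea
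is to translate a subsolution in local coordinates, by an amount that depends on
the value of the translated function. The proof also covers Berman's more
general theorem on envelopes over $X\times D$, for $D$ a bounded domain in
$\C^{m}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$ and
let $\mathcal{H}$ be the set of smooth functions $u$ on $X$ with
$\omega+dd^{c}u>0$. Mabuchi \cite{mab} made $\mathcal{H}$ into a Riemannian
manifold by giving a tangent vector $v$ at $u$ the squared length
$\int_{X}v^{2}(\omega+dd^{c}u)^{n}$. By the work of Semmes \cite{se} and
Donaldson \cite{do}, a path $u_{t}$, $0\leq t\leq1$, is a geodesic when
$U(x,\tau):=u_{\log|\tau|}(x)$ satisfies
\begin{equation}
(\pi^{*}\omega+dd^{c}U)^{n+1}=0,\qquad\pi^{*}\omega+dd^{c}U\geq0\label{eq:ma}
\end{equation}
on $X\times D$. Here $D$ is the annulus $\{1<|\tau|<e\}$ and $\pi$ is the
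projection to $X$. For given end points this equation has a unique weak
solution, called the \emph{weak geodesic}. It has bounded Laplacian, by Chen
\cite{ch} and B\l ocki \cite{bl}, but it need not be $C^{2}$ up to the boundary
\cite{d-l}.

The purpose of this note is to give an elementary proof of the following
theorem, which is due to Berman \cite{ber} when $[\omega]$ is integral.

\begin{thm}\label{thm:geod}
Let $u_{t}$ be the weak geodesic between two elements $u_{0},u_{1}$ of
$\mathcal{H}$, or more generally between two $\omega$-psh functions of class
$C^{1,1}$. Then $u_{t}\in C^{1,1}(X)$ for each $t$. Its real Hessian is bounded
by a constant that depends only on $(X,\omega)$ and on a bound for the real
Hessians of $u_{0}$ and $u_{1}$.
\end{thm}

We know of two earlier approaches. Berman, following his paper \cite{ber2},
writes $[\omega]=c_{1}(L)$ and transfers the translation argument of Bedford and
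Taylor \cite{b-t} to the total space of $L^{*}$. He produces holomorphic vector
fields there from a global generation theorem, moves subsolutions by their
flows, and then restores the homogeneity that the flows destroy. Chu, Tosatti
and Weinkove \cite{ctw} allow any K\"ahler class and prove that $U$ is $C^{1,1}$
in space and time together, which we do not recover. They start from smooth
solutions of non-degenerate Dirichlet problems and the gradient, Laplacian and
boundary estimates for them, and apply the maximum principle to the largest
eigenvalue of the real Hessian. Their constant involves higher derivatives of
the end points (see \cite[Section 2]{dar}). A bound on the Laplacian of $u_{t}$
for end points with bounded Laplacian was obtained by He \cite{he}.

The proof below needs no line bundle, no global vector fields and no estimates
for the Monge--Amp\`ere equation. As in \cite{b-t,ber}, we view $U$ as an upper
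envelope and build a new subsolution from the mean of two opposite translates of
a given one. We translate in coordinate charts. The new point is to let the
squared length of the translation be proportional to $e^{-AW}$, \emph{where $W$
is the function being constructed}. The positivity of $\omega$ then compensates
for the cut-off functions needed to pass between the charts.

Several features of this construction come from earlier work. The weight is that
of the Laplacian estimate of Aubin and Yau \cite{au,yau}. Gluing local
regularizations by taking their maximum is a standard device \cite{dem,b-k}, and
suprema over balls of variable radius are familiar from Caffarelli's work on
free boundaries \cite{caf}. The implicit equation for $W$ may be seen as a local
substitute for Berman's homogenization on $L^{*}$. The other closest precedent
is the paper of Berman and Demailly \cite{b-d}, corrected by Di Nezza and
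Trapani \cite{dn-t}. There the Laplacian of an envelope is bounded by
regularizing at a variable scale, selected by Kiselman's minimum principle.

As in \cite{ber}, we deduce Theorem \ref{thm:geod} from a statement about
arbitrary bounded domains $D\subset\C^{m}$ (Theorem \ref{thm:main}). That
statement also yields Berman's theorem over the disc, again without the
integrality assumption.

\begin{thm}\label{thm:disc}
Let $D\subset\C$ be the unit disc and let $f\in C^{2}(X\times\partial D)$ be
$\omega$-psh on each slice $X\times\{\tau\}$. Then the solution of
\eqref{eq:ma} with boundary values $f$ belongs to $C_{loc}^{1,1}(X\times D)$.
\end{thm}

\section{$C^{1,1}$-regularity of envelopes over products}

\subsection{Notation: quasi-psh functions and charts}

Let $D$ be a bounded domain in $\C^{m}$ and put $M:=X\times D$. We write
$p=(x,\tau)$ for points of $\overline{M}$, and regard functions and forms on $X$
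or $D$ as defined on $M$. Fix finitely many coordinate charts
$\Omega_{j}\subset X$, smooth potentials $\rho_{j}$ with $dd^{c}\rho_{j}=\omega$
on $\Omega_{j}$, and smooth functions $\theta_{j}:X\to[0,1]$ with compact
supports $K_{j}\subset\Omega_{j}$, such that the interiors of the sets
$\{\theta_{j}=1\}$ cover $X$. A function $V$ is \emph{$\omega$-psh} if each
$V+\rho_{j}$ is plurisubharmonic (psh).

An upper semicontinuous (usc) function $\phi$ on an open subset of $\C^{n+m}$ is
psh as soon as one of the following conditions holds (see
\cite[Theorem 1.6.3]{ho}).
\begin{itemize}
\item[(P1)] Near each point $p_{0}$ there is a psh function which is $\leq\phi$
and equals $\phi$ at $p_{0}$. (This gives the sub-mean inequality on small
circles about $p_{0}$.)
\item[(P2)] For each closed affine disc $\Delta$ in the domain and each
holomorphic polynomial $Q$, if $\phi<\re Q$ on $\partial\Delta$, then
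$\phi<\re Q$ on $\Delta$.
\end{itemize}
We use Taylor's formula in the following form. If $\varphi$ is a $C^{1,1}$
function or map, and $a,b$ are vectors with $|a|^{2},|b|\leq r\leq1$, then
\begin{equation}
\Big|\frac{1}{2}\sum_{\pm}\varphi(x\pm a+b)-\varphi(x)\Big|\leq
\big(\sup|\varphi'|+\sup|\varphi''|\big)\,r,\label{eq:taylor}
\end{equation}
the suprema being taken over the ball of radius $2\sqrt{r}$ about $x$. Fix
$r_{0}\in(0,1]$ so small that, for all $j,k$ (possibly equal), the closed
$2\sqrt{r_{0}}$-neighborhood of $K_{j}\cap K_{k}$ in the $j$th coordinates lies
in $\Omega_{j}\cap\Omega_{k}$.

\subsection{The Hessian bound for envelopes and weak geodesics}

Let $f$ be a continuous function on $\partial M=X\times\partial D$. A
\emph{candidate} is an $\omega$-psh function $V$ on $M$ such that
$\limsup_{p\to q}V(p)\leq f(q)$ for all $q\in\partial M$. Set
\[
U:=\sup\{V:\ V\text{ is a candidate}\}.
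\]
The constant $\min f$ is a candidate, and so is the maximum of two candidates.
Every candidate is $\leq\max f$, by the maximum principle on $\{x\}\times D$.
Hence $U$ is bounded and it suffices to use candidates $V\geq\min f$. We extend
these by $f$ on $\partial M$, which makes them bounded and usc on
$\overline{M}$.

When $D\subset\C$ is smoothly bounded and the slices of $f$ are $\omega$-psh,
$U$ is the weak solution of \eqref{eq:ma} with boundary values $f$. This is the
usual Perron--Bremermann description (see \cite[Section 4]{b-d} and
\cite[Section 2]{dar}). Theorems \ref{thm:geod} and \ref{thm:disc} are therefore
special cases of the next result, which for integral classes is
\cite[Theorem 2.1]{ber}.

\begin{thm}\label{thm:main}
Suppose that $f(\cdot,\tau)\in C^{1,1}(X)$ and
$|\nabla^{2}f(\cdot,\tau)|_{\omega}\leq\Lambda$ for all $\tau\in\partial D$.
Then, for all $\tau\in D$, the function $U(\cdot,\tau)$ is in $C^{1,1}(X)$ and
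\[
|\nabla^{2}U(\cdot,\tau)|_{\omega}\leq Ce^{C\Lambda},
\]
where $C$ depends only on $(X,\omega)$. If $D$ is the unit ball and
$f\in C^{1,1}(\partial M)$, then $U\in C_{loc}^{1,1}(M)$.
\end{thm}

\subsubsection{Proof of Theorem \ref{thm:main}}

To see what is needed, suppose for a moment that $X$ is a flat torus. If $V$ is
a candidate, so is $\frac{1}{2}\sum_{\pm}V(x\pm a,\tau)-\Lambda|a|^{2}$. This
function is thus $\leq U$, and taking the supremum over $V$ bounds the second
differences of $U$ from above. On a general $X$, two points $x\pm a$ in one
chart have the form $x\pm a'+b'$ in another, with $b'=O(|a|^{2})$. We therefore
allow such a term from the start.

Let $V_{+}$ and $V_{-}$ be bounded usc functions on $\overline{M}$ which are
$\omega$-psh on $M$. (They will be one and the same candidate, except in the
statement about the ball.) For $x\in K_{j}$ and $0\leq r\leq r_{0}$ put, in the
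$j$th coordinates,
\[
S_{j}(p,r):=\max_{|a|^{2},|b|\leq r}\ \frac{1}{2}\sum_{\pm}
(V_{\pm}+\rho_{j})(x\pm a+b,\tau)-\rho_{j}(x)+r,
\]
and define, on $\overline{M}\times[0,r_{0}]$,
\[
S(p,r):=\max_{j:\ x\in K_{j}}S_{j}\big(p,\theta_{j}(x)r\big).
\]
These functions are bounded and increasing in $r$. They are also usc, since the
sets $K_{j}$ are closed and, after rescaling $a$ and $b$, we are maximizing usc
functions over a fixed compact set.

\begin{lem}\label{lem:radius}
There is a constant $A>0$, depending only on the data
$(\Omega_{j},\rho_{j},\theta_{j})$, with the following property. If
$g<\log r_{0}$ is a function on an open subset of $M$ such that each
$g-A\rho_{j}$ is psh, then $p\mapsto S(p,e^{g(p)})$ is $\omega$-psh there.
\end{lem}

\begin{proof}
We first compare two charts. Let $x\in K_{j}\cap K_{k}$ and
$|a|^{2},|b|\leq s\leq r_{0}$. Write the two points $x\pm a+b$ of the $j$th
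chart as $x\pm a'+b'$ in the $k$th chart. Then $|a'|^{2}\leq Cs$ because the
transition map is Lipschitz, and $|b'|\leq Cs$ by \eqref{eq:taylor} applied to
that map. By \eqref{eq:taylor} applied to $\rho_{j}-\rho_{k}$, replacing
$\rho_{j}$ with $\rho_{k}$ changes the expression maximized in $S_{j}(p,s)$ by
at most $Cs$. With $N:=C+1$ and $s=r/N$ we get
\[
S_{j}(p,r/N)\leq S_{k}(p,r),\qquad0\leq r\leq r_{0}.
\]
Since $\theta_{k}(x)=1$ for some $k$, the maximum defining $S(p,r)$ is always
attained at an index $j$ with $\theta_{j}(x)>1/N$. Choose $A$ so that
$dd^{c}\log\theta_{j}+A\omega\geq0$ on the compact set $\{\theta_{j}\geq1/N\}$,
for every $j$.

Locally, $g-A\rho_{j}$ is a decreasing limit of smooth strictly psh functions.
Moreover $S$ is right continuous in $r$, being usc and increasing. So we may
assume that $g-A\rho_{j}$ is smooth and strictly psh. Given
$p_{0}=(x_{0},\tau_{0})$, pick $j,a,b$ realizing $S(p_{0},e^{g(p_{0})})$, with
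$\theta_{j}(x_{0})>1/N$, and put $R:=\theta_{j}e^{g}$. By the choice of $A$, the
function $\log R$ is strictly psh near $p_{0}$. Its second order Taylor
expansion thus provides a holomorphic polynomial $Q$ with $Q(p_{0})=0$ and
$\log R\geq\log R(p_{0})+2\re Q$ near $p_{0}$. For $\lambda:=e^{Q}$ this gives
$|\lambda a|^{2},|\lambda^{2}b|\leq R$. Hence, near $p_{0}$,
\[
S(p,e^{g(p)})+\rho_{j}(x)\geq\frac{1}{2}\sum_{\pm}(V_{\pm}+\rho_{j})
\big(x\pm\lambda(p)a+\lambda(p)^{2}b,\tau\big)+R(p),
\]
with equality at $p_{0}$. The right hand side is psh, so (P1) applies.
\end{proof}

The second lemma carries a bound on $S$ from the boundary to the interior. On a
first reading one may take $\psi$ to be the constant $\min f$. A non-constant
$\psi$ serves only to make the final estimate independent of the oscillation of
$f$ in $\tau$.

\begin{lem}\label{lem:max}
Let $\psi$ be a bounded psh function on $D$ with $\psi\leq V_{\pm}$ on $M$.
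Suppose that $0<\epsilon\leq r_{0}$ and $S(\cdot,\epsilon)\leq f+\delta$ on
$\partial M$, for a constant $\delta$. Then
\[
S\big(p,\epsilon e^{A(\psi(\tau)-w)}\big)<w\qquad\text{for all }p\in M
\text{ and }w>U(p)+\delta.
\]
\end{lem}

\begin{proof}
Put $S(p,r):=S(p,r_{0})$ for $r>r_{0}$ and consider
\[
F(p,w):=S\big(p,\epsilon e^{A(\psi(\tau)-w)}\big)-w,\qquad(p,w)\in M\times\R.
\]
This function is usc and strictly decreasing in $w$. It is non-negative at
$w=\psi(\tau)$ and negative for large $w$. Let $W(p)$ be the largest $w$ with
$F(p,w)\geq0$. Then $\psi\leq W\leq S(\cdot,\epsilon)$ and
\begin{equation}
W(p)<w\iff F(p,w)<0.\label{eq:iff}
\end{equation}
In particular $W$ is usc.

We check (P2) for $W+\rho_{j}$. Let $\Delta\subset\Omega_{j}\times D$ be a
closed affine disc, let $h=\re Q-\rho_{j}$, and suppose that $W<h$ on
$\partial\Delta$. The psh function $\psi-h$ is negative on $\partial\Delta$,
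hence in a neighborhood of $\Delta$. There Lemma \ref{lem:radius} applies to
\[
g:=\log\epsilon+A(\psi-h)=A\rho_{j}+\big(\log\epsilon+A\psi-A\re Q\big),
\]
and shows that $F(p,h(p))=S(p,e^{g(p)})+\rho_{j}(x)-\re Q(p)$ is psh. By
\eqref{eq:iff} this function is negative on $\partial\Delta$. It is therefore
negative on $\Delta$, which means that $W<h$ on $\Delta$.

So $W$ is $\omega$-psh. As $W\leq S(\cdot,\epsilon)$ and $S(\cdot,\epsilon)$ is
usc on $\overline{M}$, the function $W-\delta$ is a candidate. Thus
$W\leq U+\delta$, and \eqref{eq:iff} gives the claim.
\end{proof}

We can now bound the second differences of $U$. Take $V_{+}=V_{-}=V$, a
candidate. The gradient of each $f(\cdot,\tau)$ vanishes somewhere, so this
gradient and the oscillation of $f(\cdot,\tau)$ are $O(\Lambda)$. By
\eqref{eq:taylor} there is a constant $B=C(1+\Lambda)$, independent of $V$, such
that
\[
\operatorname{osc}_{X}f(\cdot,\tau)\leq B\quad\text{and}\quad
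S(\cdot,\epsilon)\leq f+B\epsilon\ \text{ on }\partial M\qquad
(0<\epsilon\leq r_{0}).
\]
Fix $p_{0}=(x_{0},\tau_{0})\in M$ and $j$ with $\theta_{j}(x_{0})=1$, and assume
that $V(p_{0})\geq U(p_{0})-B$. The function $\psi(\tau):=V(x_{0},\tau)-B$ is
psh on $D$ and is itself a candidate. Replacing $V$ with $\max(V,\psi)$, we may
assume that $\psi\leq V$. For $w:=U(p_{0})+2B\epsilon$ we have
$w-\psi(\tau_{0})\leq4B$, so Lemma \ref{lem:max} gives
\begin{equation}
S_{j}\big(p_{0},\epsilon e^{-4AB}\big)\leq U(p_{0})+2B\epsilon.\label{eq:key}
\end{equation}
By taking a maximum of three candidates, we can make $V$ as close to $U$ as we
wish at three given points. Hence $\phi:=U(\cdot,\tau_{0})+\rho_{j}$ satisfies
\begin{equation}
\frac{1}{2}\sum_{\pm}\phi(x\pm a+b)-\phi(x)\leq C_{1}\max(|a|^{2},|b|),
\qquad C_{1}:=2Be^{4AB},\label{eq:second}
\end{equation}
whenever $\theta_{j}(x)=1$ and $|a|^{2},|b|\leq r_{0}e^{-4AB}$.

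The rest is as in \cite{b-t}. We work in the interior of $\{\theta_{j}=1\}$.
Taking $a=0$ in \eqref{eq:second} shows that $\phi$ is locally
$C_{1}$-Lipschitz. Being a continuous supremum of psh functions, $\phi$ is psh.
Taking $b=0$ shows that the real Hessian $H$ of any mollification of $\phi$
satisfies $H(a,a)\leq2C_{1}|a|^{2}$. Plurisubharmonicity then gives
$H(a,a)\geq-H(ia,ia)\geq-2C_{1}|a|^{2}$. Passing to the limit, $\phi$ is
$C^{1,1}$ with $|\phi'|\leq C_{1}$ and $|\phi''|\leq2C_{1}$. This proves the
first part of the theorem, and with it Theorem \ref{thm:geod}.

Finally, let $D$ be the unit ball and $f\in C^{1,1}(\partial M)$. Here we also
move $\tau$, using automorphisms of the ball as in \cite{b-t,ber}. For
$\sigma\in D$ let
\[
T_{\sigma}(\tau):=\frac{\sigma+s\tau+(1+s)^{-1}\langle\tau,\sigma\rangle\sigma}
{1+\langle\tau,\sigma\rangle},\qquad s:=\sqrt{1-|\sigma|^{2}},
\]
be the standard automorphism taking $0$ to $\sigma$. It is smooth in
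$(\sigma,\tau)\in D\times\overline{D}$ and its inverse is $T_{-\sigma}$. For
$\tau_{0}$ in a compact set $E\subset D$ and small $c\in\C^{m}$, put
$G_{c}:=T_{\tau_{0}+c}\circ T_{-\tau_{0}}$. Then $G_{0}$ is the identity and
$G_{c}(\tau_{0})=\tau_{0}+c$. Given a candidate $V$, take
\[
V_{\pm}(x,\tau):=V(x,G_{\pm c}(\tau)),\qquad\psi:=\min f.
\]
For $\tau\in\partial D$, apply \eqref{eq:taylor} to
$(x,c)\mapsto f(x,G_{c}(\tau))+\rho_{j}(x)$. This gives
$S(\cdot,\epsilon)\leq f+B\epsilon$ on $\partial M$ when $|c|^{2}\leq\epsilon$,
with a constant $B\geq\max f-\min f$ that now depends on $f$ and $E$. So Lemma
\ref{lem:max} again yields \eqref{eq:key}. Choosing
$\epsilon=e^{4AB}(|a|^{2}+|c|^{2})$ and taking the supremum over $V$, we find
that $\Phi:=U+\rho_{j}$ satisfies
\[
\frac{1}{2}\sum_{\pm}\Phi(x\pm a,\tau\pm c)-\Phi(x,\tau)\leq
C_{1}(|a|^{2}+|c|^{2})
\]
on $\{\theta_{j}=1\}\times E$, for all $(a,c)$ in a fixed neighborhood of $0$.
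In the interior of this set $\Phi-C_{1}(|x|^{2}+|\tau|^{2})$ is thus bounded and
locally midpoint concave, hence continuous. It follows that $\Phi$ is psh, and
the mollification argument above bounds its real Hessian by $2C_{1}$. \qed

\subsection{Further remarks}
\begin{itemize}
\item Some regularity of $f$ in $\tau$ is needed in the last part of Theorem
\ref{thm:main}. (It is stated in \cite[Theorem 1.2]{ber} and left implicit in
\cite[Theorem 2.1]{ber}.) Indeed, if $m\geq2$ and $f=|\re\tau_{1}|$, the maximum
principle on the slices where $x$ and $\tau_{1}$ are constant gives
$U=|\re\tau_{1}|$.

\item If $f$ does not depend on $\tau$, then every candidate is $\leq f$ on $M$,
so $U(\cdot,\tau)$ is the largest $\omega$-psh function on $X$ lying below $f$.
Theorem \ref{thm:main} thus contains the $C^{1,1}$-regularity of such envelopes
in K\"ahler classes, proved by Tosatti \cite{to} and by Chu and Zhou \cite{c-z}
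using a priori estimates.

\item In the first part of the theorem we used only the bound on the oscillation
of $f(\cdot,\tau)$ and the upper bound on $f$ contained in \eqref{eq:taylor}.
Both are preserved under taking minima. The conclusion therefore holds for
$f=\min(f_{1},\dots,f_{l})$ when each $f_{i}$ satisfies the hypothesis. This
covers the rooftop envelopes of Darvas and Rubinstein \cite{d-r} (compare
\cite{ber,to}).
\end{itemize}

\end{document}
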